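\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\boldsymbol{A}}
\newcommand{\mH}{\boldsymbol{H}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vd}{\boldsymbol{\Delta}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Link}{\mathrm{Link}}

\begin{document}

\title{The Round Complexity of $\ell_\infty$ Regression\\ with Blocks of Polylogarithmic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
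Iteratively reweighted least squares and interior point methods alternate between a global linear solve and local updates on small blocks of the input. With $k$ blocks, reweighting reaches constant accuracy in about $k^{1/3}$ rounds, while the best bound for high accuracy is about $\sqrt{k}$.

In this paper we prove that the square root is necessary. We consider $\ell_\infty$ regression in which the rows are held by $k$ sites, and each site involves only $\mathrm{polylog}\,k$ variables. For every $\delta>0$, a $(1+\epsilon)$-approximation requires $k^{-\delta}\min\{\sqrt{k},1/\epsilon\}$ rounds of communication. The bound is unconditional. It holds for randomized protocols that perform unlimited computation and send arbitrary messages of quasi-polynomial length. It is matched, up to the factor $k^{\delta}$ and logarithms, by two Newton-type methods.

The square-root lower bound of Bubeck et al.\ (NeurIPS '19) uses one black box that couples all the variables. Ours holds for the product structure that interior point methods are designed to exploit, and it shows that no method of this kind can combine the $k^{1/3}$ rate of Ene and Vladu (ICML '19) with a polylogarithmic dependence on $1/\epsilon$.
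\end{abstract}

\section{Introduction}

Most fast algorithms for $\ell_\infty$ regression, $\ell_1$ regression and linear programming follow one pattern. The input is split into rows, or into small blocks of rows. Each block inspects the current point and reports a local quadratic model, such as a set of weights or the Hessian of a barrier. A global step then combines these models by solving a linear system. The main question about such a method is how many times the pattern has to be repeated.

Two answers are known. Building on~\cite{CKMST11,CMMP13}, Ene and Vladu~\cite{EV19} gave a version of iteratively reweighted least squares (IRLS) that finds a $(1+\epsilon)$-approximation in $\widetilde O(m^{1/3}/\epsilon^{2/3}+1/\epsilon^2)$ iterations on $m$ coordinates. Interior point methods depend only logarithmically on $1/\epsilon$, but they take about $\sqrt m$ iterations~\cite{Ren88}. For a product of $k$ low-dimensional convex sets they take about $\sqrt k$~\cite{NN94}. In the overconstrained setting the same two exponents appear, with the rank in place of $m$~\cite{JLS22,LS14}. One would like a method with the exponent of the first family and the accuracy of the second.

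We show that, for blocks of polylogarithmic dimension, no such method exists. We place no restriction on the weights, the barrier or the global step. We only count how many times the blocks are consulted.

To be specific, an instance has variables $\vz\in\R^n$ and $k$ \emph{sites}. Site $i$ has a publicly known \emph{support} $S_i\subseteq[n]$ of size at most $d$. It privately holds a vector $\vb_i$ and a matrix $\mA_i$ whose nonzero columns lie in $S_i$. There are $N$ rows in total, and the problem is
\begin{equation}\label{eq:problem}
\OPT=\min_{\vz} f(\vz),\qquad f(\vz)=\max_{i\in[k]}f_i(\vz),\qquad f_i(\vz)=\|\mA_i\vz-\vb_i\|_\infty\,.
\end{equation}
We call $\min_{\vz}\sum_i f_i(\vz)$ the \emph{block $\ell_1$} version. In each \emph{round}, a coordinator sends a message to every site and every site replies. All parties have shared randomness and unlimited computational power. A protocol has \emph{accuracy $\epsilon$} if, with probability at least $2/3$, the coordinator outputs a number in $[\OPT,(1+\epsilon)\OPT]$ or a point whose objective value is in this interval.

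An iteration of IRLS takes $O(1)$ rounds in this model, because a site can send its weighted Gram matrix. The model also contains interior point methods with any sum of local barriers, and any method that accesses the blocks through proximal, separation or linear optimization oracles.\footnote{The only requirement is that the answers are rounded to quasi-polynomially many bits.}

\subsection{Main Theorem}

Our main result follows from the correctness argument in Section~\ref{sec:construction}, the stability bound in Lemma~\ref{lem:stability}, and the reduction in Section~\ref{sec:reduction}.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1/2)$ and an integer $C\ge1$. There is a constant $c$ such that, for all sufficiently large $k$ and all $0<\epsilon\le k^{-\delta}$, there is a family of instances of \eqref{eq:problem} with $k$ sites and common supports that has the following properties.
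\begin{enumerate}
\item Every support has size at most $\log^c k$, and every variable lies in at most two supports. There are at most $2^{\log^c k}$ rows, and every entry is a ratio of integers of magnitude at most $\log^c k$.
\item Every randomized protocol of accuracy $\epsilon$ on this family, in which the sites send at most $2^{\log^C k}$ bits in total, uses at least
\[
k^{-\delta}\min\{\sqrt k,\;1/\epsilon\}
\]
rounds.
\end{enumerate}
For the block $\ell_1$ version, such protocols need $k^{1/2-\delta}$ rounds to reach accuracy $k^{-3/2}$.
\end{theorem}

Both terms of the minimum are attained. The next statement combines known methods, and we include its proof in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
For every $\epsilon\in(0,1/2)$, problem \eqref{eq:problem} has a deterministic protocol of accuracy $\epsilon$ in which each site sends $O(d^2)$ real numbers per round, and which uses
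\[
O\Big(\min\Big\{\sqrt{kd}\,\log\frac{kd}{\epsilon},\;\frac{d\log^2(4N)}{\epsilon}\Big\}\Big)
\]
rounds.\footnote{As is usual for iteration bounds, this statement is in exact arithmetic. The lower bound counts bits.}
\end{theorem}

On the instances of Theorem~\ref{thm:main}, both $d$ and $\log N$ are polylogarithmic. The two theorems therefore determine the exponent of the round complexity at every inverse polynomial accuracy. Taking $\epsilon=k^{-1/2}$ shows that any bound of the form $k^{\alpha}\epsilon^{-\beta}\,\mathrm{poly}(d,\log(kN/\epsilon))$ must have $2\alpha+\beta\ge1$. In particular, a dependence of $k^{1/3}$ forces a dependence of at least $\epsilon^{-1/3}$.

We also state what is not proved. The theorem concerns interaction with the blocks, and our blocks have many rows. It is not a lower bound on running time or circuit depth. It says nothing about a coordinator that has read the whole matrix, so it does not decide how many least squares solves the scalar problems of~\cite{EV19} require. Nor does it show that the factor $\log(1/\epsilon)$ in Theorem~\ref{thm:upper} is needed.

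\subsection{Relation to Previous Lower Bounds and Decomposition Methods}

The closest results concern parallel minimization of a convex function of $n$ variables given by a local oracle. Nemirovski~\cite{Nem94} proved a lower bound of about $n^{1/3}$ rounds using a chain of hidden, nearly orthogonal vectors; see also~\cite{BS18,DG20}. Bubeck, Jiang, Lee, Li and Sidford~\cite{BJLLS19} improved this to about $\sqrt n$ by adding a ``wall'' function. We borrow the chain of nearly orthogonal vectors from this line of work. In those constructions the hidden vectors are dense, and their near orthogonality comes from the large dimension. Placed inside a block of dimension $d$, they give only $\mathrm{poly}(d)$ rounds. Our contribution is a way to obtain $k^{1/2-\delta}$ rounds from vectors that live in polylogarithmic dimension.

Decomposable objectives can be much cheaper than general ones when the measure is total work. Dong et al.~\cite{DJLPY22} minimize them with a number of gradient queries nearly linear in $\sum_i|S_i|$. Ghadiri et al.~\cite{GLPSWY24} give a protocol whose total communication is nearly linear in $\sum_i|S_i|^2$. Theorem~\ref{thm:main} shows that this work cannot be scheduled in few rounds. Our supports even form a tree decomposition of polylogarithmic width, a structure that admits nearly linear time algorithms once all the data are in one place~\cite{DLY21}.

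Other lower bounds restrict the algorithm or measure a different resource. Todd and Ye~\cite{TY96} and Allamigeon, Gaubert and Vandame~\cite{AGV22} treat particular classes of interior point methods. Arjevani and Shamir~\cite{AS15} bound the rounds of distributed methods whose iterates obey a span condition. Diakonikolas and Kornowski~\cite{DK26} prove a $1/\epsilon$ bound for packing programs, for deterministic algorithms that use matrix-vector products. For unrestricted protocols, Vempala, Wang and Woodruff~\cite{VWW20} study total communication. Assadi, Karpov and Zhang~\cite{AKZ19} prove round lower bounds for planar linear programs that are at most logarithmic in the number of rows. Like many multi-pass lower bounds, for example~\cite{GO16}, ours ends with a reduction from pointer chasing.

\section{Preliminaries}

\subsection{Basic Notation}

\paragraph{Sets.} We write $[n]=\{1,\dots,n\}$ and denote the field with $q$ elements by $\F_q$. The function $\log$ has base $2$.

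\paragraph{States.} A \emph{state of depth $j$} is a tuple $\sigma\in\Sigma_j=[M]^{j+1}$. Its last entry $\bar\sigma$ is its \emph{pointer}. For $u\in[M]$, we write $\sigma[u]\in\Sigma_j$ for the state with the pointer replaced by $u$, and $(\sigma,u)\in\Sigma_{j+1}$ for the state with $u$ appended.

\paragraph{Constraints.} A constraint is an inequality $g(\vz)\le0$ with $g$ affine. When we display a constraint, $g$ is its left side minus its right side. We call $g(\vz)$ its \emph{violation} and $-g(\vz)$ its \emph{slack}.

\subsection{Proof Technique}

We want a linear program whose feasibility depends on $T$ consecutive applications of private functions. A block can hold a state $\sigma$ in the form $\mu\ve_\sigma$, where $\ve_\sigma$ is a codeword and $\mu$ is a \emph{mass}. An arbitrary vector then has some agreement with the correct codeword, and we regard the rest of its mass as \emph{wrong mass}. If distinct codewords have correlation at most $\theta/2$, then linear inequalities can force one step of the computation while letting the wrong mass grow only by a factor of $1+\theta$.

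Chaining these steps multiplies errors by $(1+\theta)^T$. In dimension $d$ we can only have $\theta\ge1/\mathrm{poly}(d)$. At inverse polynomial accuracy, such a chain therefore supports only $\mathrm{poly}(d,\log k)$ steps.

The way out is that a block loses correct mass in proportion to the wrong mass \emph{present in that block}. Suppose that a gadget performs some number of steps and loses at most $\lambda$ times the wrong mass entering it. We arrange $B$ such gadgets in consecutive stages, and provide about $B$ copies of each stage. The input state chooses one copy per stage, according to a second code in which different states rarely make the same choice. This property of the code can be written as a linear inequality. It says that the wrong mass entering the correct copies, \emph{summed over all $B$ stages}, is at most a quarter of the wrong mass at the input. Hence the $B$ stages together again lose at most $\lambda$ times the wrong mass.

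One level of this recursion multiplies the number of steps by $B$ and the number of blocks by about $B^2$. It changes neither $\lambda$ nor the dimension of a block. After $J$ levels we have $T=B^J$ steps on about $T^2$ blocks, which is where the square root comes from.

\subsection{Pointer Chasing and Two Codes}\label{sec:codes}

In \emph{pointer chasing}, Alice holds $F:[M]\to[M]$ and Bob holds $G:[M]\to[M]$. Let $F_t=F$ for odd $t$ and $F_t=G$ for even $t$. Put $u_0=1$ and $u_t=F_t(u_{t-1})$. The goal is to compute the parity of $u_T$. We use the following theorem, which sharpens a result of Nisan and Wigderson~\cite{NW93}.

\begin{theorem}[Yehudayoff~\cite{Yeh20}; see also~\cite{MYZ25}]\label{thm:pc}
There is an absolute constant $c_0>0$ such that every public-coin protocol with at most $T-2$ messages that computes the parity of $u_T$ with error at most $1/3$ communicates at least $c_0M/T-T\log M$ bits.
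\end{theorem}

The construction has integer parameters $B\ge2$ and $J\ge1$, a power of two $M\ge2$, and an integer $s\ge(J+1)\log M$. We set
\[
T=B^J,\qquad r=4s,\qquad \lambda=\frac1{4B},\qquad \theta=\frac1{32B^2}\,.
\]
Let $p$ be the least power of two with $p\ge64sB^2$, and let $q$ be the least power of two with $q\ge rB$.

A state of depth at most $J$ can be written with $s$ bits. We view these bits as the coefficients of a polynomial $P_\sigma\in\F_2[X]$ of degree less than $s$, so that distinct states of the same depth have distinct polynomials. Evaluating $P_\sigma$ over two fields gives two Reed--Solomon codes.

\paragraph{Codewords.} Let $\ve_\sigma\in\{0,1\}^{\F_p\times\F_p}$ be the indicator vector of the graph of $P_\sigma$ on $\F_p$. The \emph{agreement} of a vector $\vx$ with $\sigma$ is the linear functional $a_\sigma(\vx)=\langle\ve_\sigma,\vx\rangle/p$.

\paragraph{Routes.} Fix distinct points $\xi_{il}\in\F_q$ for $(i,l)\in[B]\times[r]$, and let $h_{il}(\sigma)=P_\sigma(\xi_{il})$.

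\begin{lemma}\label{lem:codes}
Let $\sigma\ne\tau$ be states of the same depth. Then $a_\sigma(\ve_\sigma)=1$ and $0\le a_\sigma(\ve_\tau)\le\theta/2$. Moreover, $h_{il}(\sigma)=h_{il}(\tau)$ for at most $r/4$ pairs $(i,l)$.
\end{lemma}
\begin{proof}
The polynomial $P_\sigma-P_\tau$ has fewer than $s$ roots in any field of characteristic two. We have $s/p\le\theta/2$ and $s=r/4$.
\end{proof}

\section{The Construction}\label{sec:construction}

We now describe a system of linear inequalities that is feasible when $u_T$ is even. In Section~\ref{sec:analysis} we show that it is far from feasible when $u_T$ is odd.

\subsection{The Sites}

The sites are the nodes of a rooted tree of depth $J$. A node $v$ of depth less than $J$ has one child $v(i,l,\zeta)$ for every \emph{stage} $i\in[B]$, \emph{lane} $l\in[r]$ and \emph{copy} $\zeta\in\F_q$. For a state $\sigma$ of the same depth as $v$, the children \emph{selected by $\sigma$} are
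\[
v^\sigma_{il}=v\big(i,l,h_{il}(\sigma)\big),\qquad (i,l)\in[B]\times[r]\,.
\]

Every node $v$ is responsible for an interval $I_v$ of time steps. The root has the interval $[T]$. We split $I_v$ into $B$ consecutive equal parts and give the $i$-th part to all children in stage $i$. A leaf is thus responsible for a single step. We write $F_{I}$ for the composition of the functions $F_t$, $t\in I$, in increasing order of $t$.

Every node $v$ has a mass variable $\mu_v\in\R$, an input $\vx_v\in\R^{\F_p\times\F_p}$ and an output $\vy_v\in\R^{\F_p\times\F_p}$. The support of site $v$ consists of the variables of $v$ and of its children.

\subsection{The Constraints}

For two linear functionals $P$ and $P'$, let $\Link_v(P,P')$ be the constraint
\begin{equation}\label{eq:link}
\mu_v-P'\le(1+\theta)(\mu_v-P)\,.
\end{equation}
For an internal node $v$ of depth $j$, a state $\sigma\in\Sigma_j$ and $u\in[M]$, we collect the agreements of the selected children in stage $i$:
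\[
X_i(\sigma,u)=\sum_{l=1}^r a_{(\sigma,u)}\big(\vx_{v^\sigma_{il}}\big),\qquad
Y_i(\sigma,u)=\sum_{l=1}^r a_{(\sigma,u)}\big(\vy_{v^\sigma_{il}}\big)\,.
\]
A site $v$ of depth $j$ holds the following constraints, for all $\sigma\in\Sigma_j$ and all $u\in[M]$.

\begin{description}
\item[(C1) Mass.] $a_\sigma(\vx_v)\le\mu_v$.
\item[(C2) Step.] If $v$ is a leaf with $I_v=\{t\}$: $\ \Link_v\big(a_\sigma(\vx_v),\,a_{\sigma[F_t(\bar\sigma)]}(\vy_v)\big)$.
\item[(C3) Transfer.] If $v$ is internal:
\begin{gather*}
\Link_v\big(a_\sigma(\vx_v),\,X_1(\sigma,\bar\sigma)\big),\\
\Link_v\big(Y_i(\sigma,u),\,X_{i+1}(\sigma,u)\big)\quad\text{for }1\le i<B,\\
\Link_v\big(Y_B(\sigma,u),\,a_{\sigma[u]}(\vy_v)\big)\,.
\end{gather*}
\item[(C4) Routing.] If $v$ is internal:
\[
\sum_{i=1}^B\sum_{l=1}^r\mu_{v^\sigma_{il}}\le B\,a_\sigma(\vx_v)+\tfrac14\big(\mu_v-a_\sigma(\vx_v)\big)\,.
\]
\item[(C5) Boundary.] If $v$ is the root: $\mu_v\le1$, $\ 1\le a_{(u_0)}(\vx_v)$, and $a_{(u)}(\vy_v)\le1/2$ when $u$ is odd.
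\end{description}

Only (C2) depends on the inputs $F$ and $G$, and each leaf depends on just one of them. No other constraints are imposed. In particular, we need neither nonnegativity nor conservation of mass.

\paragraph{Correctness.} We exhibit the intended solution and verify it.

\begin{lemma}\label{lem:complete}
If $u_T$ is even, there is a point at which every constraint has slack in $[0,B]$.
\end{lemma}
\begin{proof}
We declare some nodes \emph{active}, and give each active node $v$ a state $\sigma_v$. The root is active, with mass $1$ and state $(u_0)$. If $v$ is active and internal, its active children are exactly those selected by $\sigma_v$. Such a child $w$ has mass $\mu_v/r$ and state $(\sigma_v,u_{\min I_w-1})$. For active $v$ we set
\[
\vx_v=\mu_v\ve_{\sigma_v},\qquad \vy_v=\mu_v\ve_{\sigma_v[u_{\max I_v}]}\,.
\]
All children of inactive nodes are inactive, and all variables of inactive nodes are zero.

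Constraints (C1)--(C4) are homogeneous, so at an inactive site they have slack zero. Fix an active site $v$ and write $\mu=\mu_v\le1$. By Lemma~\ref{lem:codes}, (C1) has slack in $[0,1]$.

Next consider a constraint $\Link_v(P,P')$ from (C2) or (C3). Both $P$ and $P'$ lie in $[0,\mu]$, so the slack is at most $(1+\theta)\mu\le B$. The functional $P$ measures agreement with some state. If this is the state stored in the corresponding input or outputs, then $\sigma=\sigma_v$ and the pointer is the correct one. In that case $P=P'=\mu$, and \eqref{eq:link} is tight. Otherwise Lemma~\ref{lem:codes} gives $P\le\theta\mu/2$; when $P=Y_i(\sigma,u)$, this holds because each of its $r$ terms is at most $\theta\mu/(2r)$. Then
\[
(1+\theta)(\mu-P)\ge(1+\theta)(1-\theta/2)\mu\ge\mu\ge\mu-P'\,.
\]

In (C4), both sides equal $B\mu$ when $\sigma=\sigma_v$. When $\sigma\ne\sigma_v$, at most $r/4$ of the children selected by $\sigma$ are active, so the left side is in $[0,\mu/4]$. The right side is $\mu/4+(B-1/4)\,a_\sigma(\vx_v)$, which is in $[\mu/4,B\mu]$.

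Finally, the first two constraints of (C5) are tight. The output of the root is $\ve_{(u_T)}$, so its agreement with any odd $u$ is in $[0,\theta/2]$.
\end{proof}

\section{The Analysis}\label{sec:analysis}

Throughout this section, $\vz$ is an arbitrary point at which every constraint has violation at most $\eta$, where $\eta\ge0$.

\subsection{The Wrong Mass Interpretation}

For a node $v$ and a state $\sigma$ of the same depth, define the \emph{wrong mass}
\[
W(v,\sigma)=\mu_v-a_\sigma(\vx_v)+\eta\,.
\]
It is nonnegative by (C1). A constraint $\Link_v(P,P')$ that is violated by at most $\eta$ gives
\begin{equation}\label{eq:drop}
P-P'\le\theta(\mu_v-P)+\eta\,.
\end{equation}
So the agreement lost across one link is a $\theta$ fraction of the mass that already disagrees. We now show that an entire subtree behaves like a single link, with $\lambda$ in place of $\theta$.

\subsection{Stability Proof}

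The coefficient $\lambda$ in the next lemma does not depend on the height of the subtree. This is the property that the routing constraints were designed to give.

\begin{lemma}\label{lem:stability}
Let $v$ be a node of depth $j$, let $\sigma\in\Sigma_j$, and let $\sigma^+=\sigma[F_{I_v}(\bar\sigma)]$. Then
\[
a_\sigma(\vx_v)-a_{\sigma^+}(\vy_v)\le\lambda\,W(v,\sigma)+E_j,\qquad\text{where }E_j=(4rB)^{J-j}\eta\,.
\]
\end{lemma}
\begin{proof}
We use downward induction on $j$. For a leaf, the claim follows from (C2), inequality \eqref{eq:drop} and $\theta\le\lambda$.

Let $v$ be internal, and write $a=a_\sigma(\vx_v)$ and $W=W(v,\sigma)$. Let $I_1,\dots,I_B$ be the parts of $I_v$. Put $u^{(0)}=\bar\sigma$ and $u^{(i)}=F_{I_i}(u^{(i-1)})$, so that $\sigma^+=\sigma[u^{(B)}]$. Abbreviate $X_i=X_i(\sigma,u^{(i-1)})$ and $Y_i=Y_i(\sigma,u^{(i)})$, and consider the sequence
\begin{equation}\label{eq:sequence}
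a,\;X_1,\;Y_1,\;X_2,\;Y_2,\;\dots,\;X_B,\;Y_B,\;a_{\sigma^+}(\vy_v)\,.
\end{equation}
Let $D\ge0$ be $a$ minus the smallest term of this sequence. It suffices to prove $D\le\lambda W+E_j$. There are two kinds of consecutive pairs in \eqref{eq:sequence}.

First, $B+1$ of the pairs are joined by a link from (C3). Every term $P$ of the sequence satisfies $\mu_v-P\le\mu_v-a+D\le W+D$. By \eqref{eq:drop}, the decrease across each of these pairs is at most
\begin{equation}\label{eq:linkdrop}
\theta(W+D)+\eta\,.
\end{equation}

The remaining $B$ pairs are $(X_i,Y_i)$. We apply the induction hypothesis to each child $v^\sigma_{il}$ with the state $(\sigma,u^{(i-1)})$, and sum over the lanes. This gives
\begin{equation}\label{eq:childdrop}
X_i-Y_i\le\lambda W_i+rE_{j+1},\qquad\text{where }W_i=\sum_{l=1}^rW\big(v^\sigma_{il},(\sigma,u^{(i-1)})\big)\ge0\,.
\end{equation}

The upper bounds in \eqref{eq:linkdrop} and \eqref{eq:childdrop} are all nonnegative. Their total therefore bounds the decrease from $a$ to any later term, and so
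\begin{equation}\label{eq:total}
D\le(B+1)\big(\theta(W+D)+\eta\big)+\lambda\sum_{i=1}^BW_i+rB\,E_{j+1}\,.
\end{equation}

Now we use the routing constraint. By (C4), and since $X_i\ge a-D$,
\begin{align*}
\sum_{i=1}^BW_i&=\sum_{i,l}\mu_{v^\sigma_{il}}-\sum_{i=1}^BX_i+rB\eta\\
&\le Ba+\frac W4+\eta-B(a-D)+rB\eta
\;=\;\frac W4+BD+(rB+1)\eta\,.
\end{align*}
We substitute this in \eqref{eq:total}, and use $(B+1)\theta\le\lambda/4$ and $\lambda B=1/4$. The result is
\[
D\le\frac\lambda2W+\Big(\frac\lambda4+\frac14\Big)D+rB\,E_{j+1}+\big(B+1+\lambda(rB+1)\big)\eta\,.
\]
The coefficient of $D$ on the right is at most $1/2$. Since $r\ge8$ and $B\ge2$, the coefficient of $\eta$ is at most $B+2+r/4\le rB$. Also $\eta\le E_{j+1}$. Rearranging gives $D\le\lambda W+4rB\,E_{j+1}=\lambda W+E_j$.
\end{proof}

Applying the lemma at the root shows that the system is robustly infeasible in the odd case.

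\begin{lemma}\label{lem:sound}
If $u_T$ is odd, then at every point some constraint has violation at least $\frac14(4rB)^{-J}$.
\end{lemma}
\begin{proof}
Let $v$ be the root and $\sigma=(u_0)$, so that $\sigma^+=(u_T)$. By (C5) we have $a_\sigma(\vx_v)\ge1-\eta$, $\ W(v,\sigma)\le3\eta$ and $a_{\sigma^+}(\vy_v)\le1/2+\eta$. Lemma~\ref{lem:stability} gives
\[
\tfrac12-2\eta\le3\lambda\eta+(4rB)^J\eta\,.
\]
Since $2+3\lambda\le(4rB)^J$, we obtain $\eta\ge\frac14(4rB)^{-J}$.
\end{proof}

\section{From Feasibility to Regression}\label{sec:reduction}

We turn each constraint $g(\vz)\le0$ into a regression row with residual $1+g(\vz)/B$. We also give every site one row whose residual is the constant $1$. Let
\[
\gamma=\frac1{4B}(4rB)^{-J}\,.
\]

\begin{lemma}\label{lem:gap}
Every $f_i$ is at least $1$ everywhere. If $u_T$ is even, there is a point at which every $f_i$ equals $1$. If $u_T$ is odd, then $f(\vz)\ge1+\gamma$ for all $\vz$. The instance has at most $(4rB)^{2J}$ sites. Each site has $O(s^4B^6)$ variables and $O(BM^{J+1})$ rows, and every entry is a ratio of integers of magnitude $\mathrm{poly}(s,B)$.
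\end{lemma}
\begin{proof}
At the point of Lemma~\ref{lem:complete}, all residuals lie in $[0,1]$. The odd case is Lemma~\ref{lem:sound}. An internal node has $rBq\le2r^2B^2$ children, so there are at most $2(2r^2B^2)^J\le(4rB)^{2J}$ nodes. A support has at most $(1+rBq)(2p^2+1)$ variables, where $p\le128sB^2$. The bounds on the rows and entries can be read off (C1)--(C5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=\min\{\sqrt k,1/\epsilon\}$, so that $H\ge k^\delta$. We choose
\[
L=\lceil\log k\rceil,\qquad M=2^{L^{C+1}},\qquad s=L^{C+2},\qquad \kappa=\lceil2/\delta\rceil,\qquad B=(4r)^\kappa\,,
\]
and let $J$ be the largest integer with $8B(4rB)^J\le H$. Since $r$ and $B$ are polylogarithmic in $k$, we have $J\ge1$ for large $k$. Also $2^{J+1}\le H\le k$, so $J+1\le L$ and $s\ge(J+1)\log M$, as required.

By Lemma~\ref{lem:gap} there are at most $H^2\le k$ sites. We pad to exactly $k$ with sites that hold only the constant row. Each variable belongs to the support of its own node and that of its parent, so the first part of the theorem holds. The gap satisfies $\gamma\ge2/H\ge2\epsilon$. By the maximality of $J$, for large $k$,
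\[
T=B^J=\big((4rB)^J\big)^{\kappa/(\kappa+1)}\ge\frac{H^{\kappa/(\kappa+1)}}{32rB^2}\ge\frac{H\,k^{-\delta/4}}{32rB^2}\ge H\,k^{-\delta/2}\,.
\]

Suppose that a protocol of accuracy $\epsilon$ uses $R$ rounds, where $2R+2\le T-2$. Alice and Bob simulate it as follows. Alice plays the leaves responsible for odd steps, and Bob plays those responsible for even steps. Both play the coordinator and all remaining sites, whose data do not depend on $F$ or $G$. In each round Alice sends the replies of her leaves, and then Bob sends those of his. After $2R$ messages, both know the output.

If the output is a number, they declare that $u_T$ is even exactly when it is less than $1+\gamma$. If the output is a point $\vz$, they use two more messages to check whether $f_i(\vz)<1+\gamma$ for all $i$, and declare that $u_T$ is even exactly in that case. By Lemma~\ref{lem:gap} and $\epsilon<\gamma$, they are correct with probability at least $2/3$.

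Including delimiters between replies, this protocol communicates at most $k^{O(1)}2^{L^C}$ bits. Since $T\le k$ and $M=2^{L^{C+1}}$, this contradicts Theorem~\ref{thm:pc} for large $k$. Hence $R\ge(T-3)/2\ge Hk^{-\delta}$.

For the block $\ell_1$ version, take $H=\sqrt k$. The optimum is $k$ in the even case and at least $k+\gamma$ in the odd case. Accuracy $k^{-3/2}$ means additive error at most $k^{-1/2}\le\gamma/2$ in the even case, and then an output point has $f_i(\vz)<1+\gamma$ for all $i$. So the same simulation applies, with an output number compared to $k+\gamma$.
\end{proof}

The reduction also applies when the rows arrive in a stream.

\begin{corollary}
For all $\delta>0$ and $C\ge1$ there is a constant $c$ such that the following holds for large $n$. A randomized streaming algorithm with $2^{\log^C n}$ bits of memory needs $n^{1/2-\delta}$ passes to approximate the value of $\ell_\infty$ regression in $n$ variables within a factor of $1+n^{-1/2}$. This is so even if every row has at most $\log^c n$ nonzeros.
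\end{corollary}
\begin{proof}
Assume $\delta<1/2$ and that $C$ is an integer. Use the instances above with $k=\lfloor n^{1-\delta}\rfloor$, $\epsilon=k^{-1/2}$, and with $\delta/2$ and $C+1$ in place of $\delta$ and $C$. They have at most $n$ variables, and $n^{-1/2}\le\epsilon$. Stream the input-independent rows first, then Alice's, then Bob's. Each pass costs two messages, each consisting of the memory contents. As before, at least $k^{1/2-\delta/2}\ge n^{1/2-\delta}$ passes are needed.
\end{proof}

The quasi-polynomial number of rows can be traded for larger blocks. Fix $J$, take $M=2^{(C+4)L}$ and $s=(J+1)\log M$, and let $B$ be the largest integer with $8B(4rB)^J\le\sqrt k$. The instance then has polynomially many rows and supports of size $k^{3/(J+1)+o(1)}$. The same proof shows that protocols with $k^C$ bits of communication need $k^{J/(2J+2)-o(1)}$ rounds to reach accuracy $k^{-1/2}$. This exponent tends to $1/2$ as $J$ grows.

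\appendix
\section{Deferred Proofs}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Let $\mA$ and $\vb$ be obtained by stacking the data of all sites. Each site considers the seminorm $(\vz,t)\mapsto\|\mA_i\vz-t\vb_i\|_\infty$, which depends on at most $d+1$ coordinates. By John's theorem, there is a Euclidean seminorm $|\cdot|_i$ that lies between it and $\sqrt{d+1}$ times it. In the first round each site sends $|\cdot|_i$. The coordinator computes a minimizer $\vz_0$ of $\max_i|(\vz,1)|_i$, with value $U$. Then
\[
\OPT\le f(\vz_0)\le U\le\sqrt{d+1}\,\OPT\,.
\]
We may assume that $U>0$. The seminorms also reveal $\ker\mA$, and we work modulo this subspace. It remains to reach additive error $\epsilon U/\sqrt{d+1}$.

\paragraph{The interior point bound.} Let $K_i=\{(\vz,t):f_i(\vz)\le t\le3U\}$. Modulo $\ker\mA_i$, this is a convex body of dimension at most $d+1$. It therefore has a self-concordant barrier with parameter $O(d)$~\cite[Section 2.5]{NN94}. The sum of these barriers is a barrier for $K=\bigcap_iK_i$ with parameter $\nu=O(kd)$, and its gradient and Hessian at a point can be collected in one round.

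The point $\boldsymbol{w}_0=(\vz_0,2U)$ is well centered: if $\boldsymbol{w}\in K$, then $\boldsymbol{w}_0-(\boldsymbol{w}-\boldsymbol{w}_0)/10\in K$. Indeed, the latter point has $f\le1.4U$ and $t\in[1.9U,2.2U]$. From a point with constant symmetry of this kind, the two-stage path-following method~\cite[Section 3.2]{NN94} minimizes a linear function over $K$, up to an $\epsilon'$ fraction of its range, in $O(\sqrt\nu\log(\nu/\epsilon'))$ Newton steps. We minimize $t$ with $\epsilon'=\epsilon/(3\sqrt{d+1})$.

\paragraph{The $1/\epsilon$ bound.} We use the box-constrained Newton method of~\cite{CMTV17,ALOW17}. Let $\Lambda=\ln(4N)$, let $\vz^*$ minimize $f$, and define
\[
\Phi(\vz)=\sum_{j=1}^N\Big(e^{(\mA\vz-\vb)_j/\tau}+e^{-(\mA\vz-\vb)_j/\tau}\Big),\qquad \|\vd\|=\max_i|(\vd,0)|_i\,.
\]
Then $e^{f(\vz)/\tau}\le\Phi(\vz)\le2Ne^{f(\vz)/\tau}$. We work in phases, starting at $\vz_0$ with $\tau=U/(2\Lambda)$ and halving $\tau$ after each phase. Every phase begins with $f(\vz)\le\OPT+2\tau\Lambda$, and hence with $\Phi(\vz)\le(4N)^3e^{\OPT/\tau}$.

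In one round the coordinator collects the gradient $\vg$ and the Hessian $\mH$ of $\Phi$ at $\vz$. If $\|\vd\|\le\tau$, then $\|\mA\vd\|_\infty\le\tau$, and so
\begin{equation}\label{eq:sandwich}
\vg^\top\vd+\frac1{2e}\vd^\top\mH\vd\;\le\;\Phi(\vz+\vd)-\Phi(\vz)\;\le\;\vg^\top\vd+\frac e2\vd^\top\mH\vd\,.
\end{equation}
The coordinator takes the step that minimizes the right side over $\|\vd\|\le\tau$. Thus $\Phi$ never increases, and $f(\vz)\le\OPT+3\tau\Lambda\le3U$ throughout the phase. It follows that $\|\vz^*-\vz\|\le4\sqrt{d+1}\,U$.

Let $\Gamma=4\sqrt{d+1}\,U/\tau\ge1$ and $\vd'=(\vz^*-\vz)/\Gamma$, so that $\|\vd'\|\le\tau$. The right side of \eqref{eq:sandwich} at $\vd'/e^2$ equals $1/e^2$ times the left side at $\vd'$. By convexity, the step therefore decreases $\Phi$ by at least $(\Phi(\vz)-\Phi(\vz^*))/(e^2\Gamma)$. After $O(\Gamma\Lambda)$ rounds we have $\Phi(\vz)\le2\Phi(\vz^*)$. This gives $f(\vz)\le\OPT+\tau\Lambda$, which is the condition needed to begin the next phase.

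We stop after the first phase with $\tau\Lambda\le\epsilon U/\sqrt{d+1}$. The lengths of the phases form a geometric series, whose sum is $O(d\Lambda^2/\epsilon)$. \qed

\end{document}
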